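\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,cite}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CM}{\mathcal M}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\CH}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title[Integrable discretizations of rational Gaudin models]
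{Integrable discretizations of the rational Gaudin model and related
systems for every simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit integrable time discretizations of the rational
Gaudin model in a regular external field, for every simple Lie algebra
and for poles of any order. The maps are birational, preserve the
Lie--Poisson bracket, and form an action of the coweight lattice. We give
their Lax representation, $r$-matrix, a complete set of integrals and a
family of compatible invariant Poisson brackets. A variant is defined
everywhere on the compact real form. For $\su$ it yields the map of
Petrera and Suris, whose Lax and multi-Hamiltonian formulations were left
open in their paper.
\end{abstract}

\maketitle

\section{Introduction}

A Gaudin model \cite{G} is a system of spins with values in a simple Lie
algebra $\g$, in which each spin interacts with all the others. Its
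integrability comes from a Lax matrix with a linear $r$-matrix bracket
\cite{J,RSTS}. Merging the poles of this matrix produces further
integrable systems, the best known being the Lagrange top.

Petrera and Suris \cite{PS} discretized one flow of the rational $\su$
model by the map
\begin{equation}\label{PS}
\widehat y_i=(1+\tau\la_i p)(1+\tau S)\,y_i\,(1+\tau S)^{-1}
(1+\tau\la_i p)^{-1},\qquad S=\sum_{j=1}^N y_j ,
\end{equation}
where $p$ is the external field and $\tau$ is the time step. This map is
explicit, it is Poisson for the undeformed Lie--Poisson bracket, and it
has a complete set of deformed integrals. The proof is a computation
specific to $\su$; already for $\mathfrak{su}(3)$ the formula does not
preserve the phase space. Two problems are posed in \cite{PS}: to find a
Lax representation with an $r$-matrix, and to find a multi-Hamiltonian
formulation.

The following earlier work is closest to ours.
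\begin{itemize}
\item B\"acklund transformations discretize the rational \cite{HKR} and
trigonometric \cite{RZ} $\mathfrak{sl}(2)$ models and their rational
$\mathfrak{gl}(n)$ analogues \cite{Fe}. They keep the integrals
undeformed, but depend on points of the spectral curve and are in general
multi-valued.
\item The discrete Lagrange top, a contraction of \eqref{PS} with $N=2$,
was found together with its Lax pair in \cite{BS}. Deformed integrals of
this type were given a bi-Hamiltonian description, for any simple Lie
algebra, in \cite{biH}. The continuous Gaudin model is multi-Hamiltonian
\cite{RSTS,FM}.
\item In the quantum setting, Tarasov and Varchenko \cite{TV} introduced
difference operators compatible with the trigonometric
Knizhnik--Zamolodchikov equations; see also \cite{EV}. These operators are
ordered products of $\mathfrak{sl}(2)$ factors, and, as noted in
\cite{TV}, they degenerate to the differential operators of \cite{FMTV}.
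The degeneration of the trigonometric Gaudin algebras to the rational ones
with a field is studied in \cite{IKR}. Related birational Weyl group
constructions appear in \cite{NY,Se}.
\end{itemize}

Our starting point is the observation that the integrals of \eqref{PS} are
trigonometric Gaudin Hamiltonians, and that \eqref{PS} itself is a
classical counterpart of the simplest operator of \cite{TV}. We take from
\cite{TV,EV} the idea of an ordered product over affine roots, but no
result of these papers enters the proofs. What we add is the classical
maps themselves, with a normalization that makes them birational, their
extension to multiple poles, their complete integrability and accuracy,
and their multi-Hamiltonian structure. We know of no earlier explicit
discretization with these properties for a general simple Lie algebra.

Section \ref{s2} describes the continuous model and Section \ref{s3} its
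deformed Lax matrices. The maps are constructed in Section \ref{s4}, and
their invariant brackets in Section \ref{s5}. Section \ref{s6} returns to
the systems of \cite{PS}, and Section \ref{s7} lists what remains open.
The independence of the integrals is proved in the Appendix.

We now state the main result, first for simple poles. Let $\g$ have rank
$r$ and Cartan subalgebra $\h$, and write
$x=x_0+\sum_\beta x^\beta e_\beta$ for the root decomposition of
$x\in\g$. Let $p\in\h$ be regular. The flows to be discretized are
\begin{equation}\label{flow0}
\dot y_i=\Big[\,\la_i h+\sum_\beta\frac{\beta(h)}{\beta(p)}\,
S^\beta e_\beta\,,\;y_i\Big],\qquad 1\le i\le N,\quad h\in\h .
\end{equation}
For $h=p$ this is the flow $\dot y_i=[\la_ip+S,y_i]$ of \cite{PS}, up to
the rotation generated by the conserved vector $S_0$.

Put $z_i=(2+\ep\la_i)/(2-\ep\la_i)$. To a root $\beta$ and an integer $n$
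we attach the map
\begin{gather*}
\Phi_{\beta,n}:\ y_i\mapsto
\Ad\Big(\exp\big(\tfrac{c}{1-bc}\,z_i^{n}e_{-\beta}\big)
\exp\big(b\,z_i^{-n}e_\beta\big)\Big)y_i,\\
b=\frac{\ep\sum_jz_j^n\,y_j^\beta}{\beta(p+\ep S_0)},\qquad
c=\frac{\ep\sum_jz_j^{-n}\,y_j^{-\beta}}{\beta(p)} .
\end{gather*}
Fix a generic $\xi\in\h$ with $-1<\beta(\xi)<0$ for all $\beta>0$. Given a
coweight $\om$, follow the segment from $\xi$ to $\xi+\om$, and apply
$\Phi_{\beta,n}$ each time a root $\beta$ increases through an integer
$n$. Finally apply $y_i\mapsto\Ad(z_i^\om)y_i$. Call the resulting map
$T_\om$.

\begin{thm}
Let $\g$ be any complex simple Lie algebra, $p\in\h$ regular, $\ep\ne0$
and $\ep\la_i\neq\pm2$.
\begin{itemize}
\item[(a)] The maps $T_\om$ are birational, Poisson for the Lie--Poisson
bracket of $\g^N$, and satisfy $T_\om T_{\om'}=T_{\om+\om'}$.
\item[(b)] $T_\om$ is the time-one shift along \eqref{flow0} with
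$h=\ep\om$, up to $O(|\ep\om|^2)$.
\item[(c)] They have a Lax representation with a linear $r$-matrix, and
$N(\dim\g+r)/2$ independent polynomial integrals in involution, which
deform those of the Gaudin model. Hence they are completely integrable.
\item[(d)] They preserve an $(N+1)$-dimensional space of compatible
Poisson brackets.
\item[(e)] On the compact real form, with real parameters and imaginary
$\ep$, a variant of $T_\om$ is a globally defined real-analytic
diffeomorphism. It has the properties {\rm(a)--(d)}, with
``real-analytic'' for ``birational'' and $N$ for $N+1$. An explicit
Poisson change of variables makes it second-order accurate.
\end{itemize}
The same holds when the poles $\la_i$ merge into poles of any orders.
\end{thm}

The Theorem is the union of Propositions \ref{rmat}, \ref{indep} and
\ref{main}--\ref{multi}. As a consequence, the flow
$\dot y_i=[\la_ip+S,y_i]$ has an explicit integrable Poisson
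discretization on every compact simple Lie algebra and for every regular
field (Section \ref{s6}). For $\su$, both problems posed in \cite{PS} are
solved in Proposition \ref{su2}.

\section{The continuous-time rational Gaudin model}\label{s2}

Let $\g=\fn_-\oplus\h\oplus\fn_+$ be a complex simple Lie algebra with
root system $\Delta$, invariant form $\langle\cdot,\cdot\rangle$ and
adjoint group $G$. Put $\fb_\pm=\h\oplus\fn_\pm$, and let $\pi_\pm,\pi_0$
be the projections onto $\fn_\pm,\h$; we also write $x_\pm=\pi_\pm x$. The
root vectors are normalized by $[e_\beta,e_{-\beta}]=\beta^\vee$. Let
$\h_\R$ be the real span of the coroots and $\Lambda\subset\h_\R$ the
coweight lattice. For $\om\in\Lambda$, the element $z^\om\in G$ multiplies
$e_\beta$ by $z^{\beta(\om)}$.

The compact form $\fk$ is the fixed set of the antilinear involution
$\sigma$ with $\sigma e_\beta=-e_{-\beta}$. We take the invariant form
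real on $\fk$. Let $P_1,\dots,P_r$ be homogeneous generators of the
invariant polynomials, real on $\fk$, of degrees $m_1,\dots,m_r$.

We treat simple and multiple poles together. Let $q(\la)$ be a polynomial
of degree $N\geq1$. The phase space is
\[
\CM_q=\{\,Y(\la)=X(\la)/q(\la):\ X\in\g[\la],\ \deg X<N\,\}.
\]
We write $\Res$ for the sum of the residues at the zeros of $q$, and
$(\cdot)_{\rm pp}$ for the sum of the principal parts there. Put
\[
Y[\phi]=\Res\,\phi(\la)Y(\la)\,d\la,\qquad S=Y[1].
\]
The residue pairing makes $\CM_q$ the dual of the Lie algebra
$\g\otimes\C[\la]/(q)$. Its Lie--Poisson bracket and Hamilton's equations
are
\begin{equation}\label{LP}
\{\CF,\mathcal G\}=-\Res\,\langle Y,[\nabla\CF,\nabla\mathcal G]\rangle
\,d\la,\qquad \dot Y=\{\CH,Y\}=[\nabla\CH,Y]_{\rm pp}.
\end{equation}
A $G$-valued function $g(\la)$, holomorphic at the zeros of $q$, acts by
the Poisson map $g\cdot Y=(\Ad_gY)_{\rm pp}$.

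For simple zeros, $Y=\sum_iy_i/(\la-\la_i)$ and
$Y[\phi]=\sum_i\phi(\la_i)y_i$, and $g$ acts by
$y_i\mapsto\Ad_{g(\la_i)}y_i$. The choices $q=\la^N$ and
$q=\prod_k(\la-\mu_k)^2$ give the phase spaces of the one-body tower and
of the Lagrange chain of \cite{PS}.

At the point $Y=p/q$ the stabilizer is $\h\otimes\C[\la]/(q)$. So the
generic rank of \eqref{LP} is at least $N(\dim\g-r)$. Consequently any
$N(\dim\g+r)/2$ independent functions in involution form a complete set,
Casimir functions included.

For $h\in\h$ put
$D_hx=\sum_{\beta\in\Delta}\frac{\beta(h)}{\beta(p)}x^\beta e_\beta$ and
\begin{equation}\label{Hh}
\CH_h=\langle h,Y[\la]\rangle+\tfrac12\langle S,D_hS\rangle .
\end{equation}
These are the classical versions of the Hamiltonians of \cite{FMTV}; see
also \cite{FFT}. The vector field of $\CH_h$ is
\begin{equation}\label{flow}
V_h(Y)=[\la h+D_hS,\,Y]_{\rm pp},
\end{equation}
which is \eqref{flow0} for simple poles. Since $[D_hS,p]=-[h,S]$, it has
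the Lax form $\frac{d}{dt}(p+Y)=[\la h+D_hS,\,p+Y]$.

\section{Deformations of the Lax matrix}\label{s3}

Let $\ep\neq0$ and $\la_\pm=\pm2/\ep$, and assume $q(\la_\pm)\ne0$. We use
the second spectral parameter
\[
z=z(\la)=\frac{2+\ep\la}{2-\ep\la},\qquad z(\la_-)=0,\quad
z(\la_+)=\infty .
\]
The construction depends on a number $\kappa\in\{0,1\}$, which
distinguishes two cases.
\begin{itemize}
\item[(R)] \emph{Rational case:} $\kappa=1$, and all data are complex.
\item[(C)] \emph{Compact case:} $\kappa=0$, $q$ is real,
$p\in\ri\h_\R$ and $\ep\in\ri\R$. The phase space is the real form
$\CM_q^\fk=\{X/q\in\CM_q: X\in\fk[\la]\}$.
\end{itemize}

\subsection{One Lax matrix for each alcove}
The hyperplanes $\{\beta=n\}$, with $\beta\in\Delta$ and $n\in\mathbb Z$,
are called walls. They cut $\h_\R$ into alcoves. A point $\xi\in\h_\R$
defines a grading, in which $e_\beta z^k$ has degree $k+\beta(\xi)$ and
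$\h z^k$ has degree $k$. Let $\g_\xi^+\subset\g((z))$ consist of the
series with terms of positive degree only, and
$\g_\xi^-\subset\g((z^{-1}))$ of those with terms of negative degree only.
Put $G^\pm_\xi=\exp\g^\pm_\xi$. If $\xi$ lies in an alcove, these objects
depend only on the alcove, which we also denote by $\xi$.

\begin{prop}\label{char}
For every alcove $\xi$ and every $Y\in\CM_q$ there is exactly one rational
$\g$-valued function $L=L_\xi(Y)$ such that:
\begin{itemize}
\item[(i)] for $z\ne0,\infty$, the function $L$ has poles only at the
zeros of $q$, and $L\,dz/(\ep z)-Y\,d\la$ is holomorphic at these zeros;
\item[(ii)] $L\in\theta_0+\g_\xi^+$ at $z=0$ and
$L\in\theta_\infty+\g^-_\xi$ at $z=\infty$, for some
$\theta_0,\theta_\infty\in\h$;
\item[(iii)] $(1+\kappa)\theta_0+(1-\kappa)\theta_\infty=2p$.
\end{itemize}
Moreover,
\begin{equation}\label{theta}
\theta_0=p+\tfrac\ep2(\kappa-1)S_0,\qquad
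\theta_\infty=p+\tfrac\ep2(\kappa+1)S_0 .
\end{equation}
\end{prop}

\pf Let $k_\beta$ be the least integer with $k_\beta+\beta(\xi)>0$, and
put $w=z(\mu)$. Define the components of $L$ by
\begin{equation}\label{Lxi}
\begin{aligned}
L_0&=p+\frac\ep2\Res\Big(\frac{z+w}{z-w}+\kappa\Big)Y_0(\mu)\,d\mu,\\
L^\beta&=\ep\Res\,\frac{w}{z-w}\Big(\frac zw\Big)^{k_\beta}
Y^\beta(\mu)\,d\mu .
\end{aligned}
\end{equation}
After multiplication by $dz/(\ep z)$, each kernel has a simple pole with
residue $1$ at $z=w$ and no other pole in $\C^*$. This gives (i). Next,
$L^\beta=O(z^{k_\beta})$ at $0$ and $L^\beta=O(z^{k_\beta-1})$ at
$\infty$. This gives (ii), and evaluating $L_0$ gives \eqref{theta} and
(iii).

The difference of two solutions is a Laurent polynomial in $z$. By (ii)
all its terms have degree zero, so it is a constant in $\h$. By (iii) it
vanishes. \epf

Conversely, suppose that $L$ is rational, that $qL$ is regular at the
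zeros of $q$, that $L$ has no other poles for $z\neq0,\infty$, and that
(ii) and (iii) hold. Then $L=L_\xi(Y)$, where $Y$ is read off from (i).

\subsection{The $r$-matrix and the integrals}
The \emph{base alcove} is given by $-1<\beta(\xi)<0$ for all $\beta>0$. We
write $L(\la)$ for its Lax matrix. Here (ii) means
$L(\la_\pm)\in\fb_\pm$. Formula \eqref{Lxi} becomes
$L(\la)=p+\Res\,\CR(\la,\mu)Y(\mu)\,d\mu$, where
\[
\CR(\la,\mu)=\frac{1-\ep^2\la\mu/4}{\la-\mu}+\frac\ep2\,\varrho
\ \in{\rm End}\,\g,\qquad \varrho=\pi_+-\pi_-+\kappa\pi_0 .
\]
Explicitly,
\begin{equation}\label{L}
L(\la)=p+\Big(1-\frac{\ep^2\la^2}4\Big)Y(\la)+\frac{\ep^2\la}4\,S
+\frac\ep2\big(S_+-S_-+\kappa S_0\big).
\end{equation}
This is a trigonometric Gaudin matrix, and at $\ep=0$ it equals $p+Y$. The
matrix $\CL=qL$ is a polynomial in $\la$ of degree at most $N$. In case
(C), $L(\la)\in\fk$ for real $\la$.

The $r$-matrix relation is of the familiar type \cite{J,RSTS}. We include
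a proof to cover both values of $\kappa$ and multiple poles. A star
denotes the adjoint with respect to $\langle\cdot,\cdot\rangle$.

\begin{prop}\label{rmat}
For all $x,x'\in\g$,
\begin{multline}\label{rm}
\{\langle x,L(\mu)\rangle,\langle x',L(\la)\rangle\}\\
=\langle L(\la),[x',\CR^*(\mu,\la)x]\rangle
-\langle L(\mu),[x,\CR^*(\la,\mu)x']\rangle .
\end{multline}
In particular, the coefficients of the polynomials $P_j(\CL(\la))$ are in
involution.
\end{prop}

\pf Fix a generic $\mu$. The gradient of $\langle x,L(\mu)\rangle$ is
$M(\la)=\CR^*(\mu,\la)x$, so its flow is $\dot Y=[M,Y]_{\rm pp}$. The
derivative $\dot L$ is characterized by (i)--(iii) with $\dot Y$ in place
of $Y$ and $0$ in place of $p$. We check that
\[
K(\la)=[M(\la),L(\la)]+\CR(\la,\mu)[x,L(\mu)]
\]
has these properties. The poles of the two terms at $\la=\mu$ cancel, and
(i) follows. Both operators
\[
\CR(\la_\pm,\mu)=\tfrac\ep2(\varrho\pm1),\qquad
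\CR^*(\mu,\la_\pm)=\tfrac\ep2(\varrho^*\mp1)
\]
take values in $\fb_\pm$. Hence $K(\la_\pm)\in\fb_\pm$, which is (ii). The
$\h$-component of $K(\la_\pm)$ is $\frac\ep2(\kappa\pm1)[x,L(\mu)]_0$,
which gives (iii). So $\dot L=K$, and pairing with $x'$ yields
\eqref{rm}.

For $x=\nabla P_j(L(\mu))$ and $x'=\nabla P_k(L(\la))$, both terms on the
right of \eqref{rm} vanish. \epf

\begin{prop}\label{indep}
For every admissible $\ep$, there are $N(\dim\g+r)/2$ functionally
independent functions among the coefficients of the $P_j(\CL(\la))$.
\end{prop}

The proof is given in the Appendix.

\section{Discrete-time rational Gaudin models}\label{s4}

\subsection{Crossing one wall}
For $\beta\in\Delta$ and $n\in\mathbb Z$, consider the
$\mathfrak{sl}(2)$-triple
\[
E=z^{-n}e_\beta,\qquad H=\beta^\vee,\qquad F=z^ne_{-\beta},
\]
and the following functions on $\CM_q$:
\begin{gather*}
u=Y[z^n]^\beta,\qquad v=Y[z^{-n}]^{-\beta},\qquad
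A=\beta(\theta_0),\qquad B=\beta(\theta_\infty),\\
b=\ep u/B,\qquad c=\ep v/A,\qquad d=1-bc .
\end{gather*}
The triple defines a homomorphism $SL(2)\to G$, depending on $z$. Let
$g=g_{\beta,n}$ be the image of the matrix
\begin{equation}\label{g}
\begin{pmatrix}d^{(\kappa-1)/2}&0\\0&d^{-(\kappa+1)/2}\end{pmatrix}
\begin{pmatrix}1&b\\c&1\end{pmatrix},
\end{equation}
and put $\Phi_{\beta,n}(Y)=g_{\beta,n}\cdot Y$. Multiplying $2\times2$
matrices, one finds
\begin{equation}\label{gauss}
g=d^{(\kappa+1)H/2}\,e^{bE/d}\,e^{cF}
=d^{(\kappa-1)H/2}\,e^{cF/d}\,e^{bE}.
\end{equation}

In case (R) we have $g=e^{cF/d}e^{bE}$. So $\Phi_{\beta,n}$ is rational,
and for simple poles it is the map of the Introduction.

In case (C) we have $\overline{z(\bar\la)}=1/z(\la)$, so that $v=-\bar u$.
Also $A=-\bar B$, and $B\ne0$ because
${\rm Im}\,B={\rm Im}\,\beta(p)\neq0$. Therefore $c=-\bar b$, and
\eqref{g} is the unitary matrix
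\[
\frac1{\sqrt{1+|b|^2}}\begin{pmatrix}1&b\\-\bar b&1\end{pmatrix}.
\]
It follows that $\sigma(g(\bar\la))=g(\la)$, and the same holds for
$z^\om$. So $\Phi_{\beta,n}$ and $z^\om$ are real-analytic maps of the
whole of $\CM_q^\fk$ to itself.

In both cases the formulas make sense for complex $Y$ near $0$, with the
principal branch of $\log d$, and all our maps fix $Y=0$. We prove
identities for germs at this point. They then hold between rational maps
in case (R), and on all of $\CM_q^\fk$, by analyticity, in case (C).

\begin{prop}\label{step}
The map $\Phi_{\beta,n}$ is Poisson and preserves $S_0$. If $\xi,\xi'$ are
adjacent alcoves with $\beta(\xi)<n<\beta(\xi')$, then
\begin{equation}\label{laxstep}
L_{\xi'}(\Phi_{\beta,n}Y)=\Ad_g L_\xi(Y).
\end{equation}
\end{prop}

\pf Put $s=\beta(S_0)/2$, $J=uE+sH+vF$ and
$\gamma=\langle e_\beta,e_{-\beta}\rangle$. The gradients of $u,s,v$ are
$F/\gamma$, $H/2\gamma$, $E/\gamma$. So the function $j^2=s^2+uv$ has
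gradient $J/\gamma$ and commutes with $u,s,v$. If $\CF(j,s)$ is
holomorphic and even in $j$, the time-one flow of $2\gamma\CF$ is
therefore
\begin{equation}\label{coll}
Y\mapsto e^{\CF_sH}\,e^{\CF_jJ/j}\cdot Y .
\end{equation}
Let $\vartheta=\beta(p)+\ep\kappa s$. By \eqref{theta},
$A=\vartheta-\ep s$ and $B=\vartheta+\ep s$, whence
$ABd=\vartheta^2-\ep^2j^2$. Define $\CF$ near $j=s=0$ by
\[
\CF_j=\frac12\log\frac{\vartheta+\ep j}{\vartheta-\ep j},\qquad
\CF_s=\frac\kappa2\log d+\frac12\log\frac AB .
\]
These equations are compatible, since both mixed derivatives equal
$-\kappa\ep^2j/(\vartheta^2-\ep^2j^2)$, and $\CF$ is even in $j$. In the
$2\times2$ representation,
\[
e^{\CF_jJ/j}=\frac{\vartheta+\ep J}{\sqrt{ABd}}
=\frac1{\sqrt{ABd}}\begin{pmatrix}B&\ep u\\ \ep v&A\end{pmatrix}.
\]
Multiplication by $e^{\CF_sH}$ gives \eqref{g}. Thus $\Phi_{\beta,n}$ is
the Hamiltonian shift \eqref{coll}, and it is Poisson.

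Now choose an interior point $\xi_*$ of the common face of the two
alcoves. The elements of $\xi_*$-degree zero form the algebra
$\h+\C E+\C F$, and
\begin{equation}\label{split}
\begin{aligned}
\g^+_\xi&=\C F+\g^+_{\xi_*},&\quad \g^-_\xi&=\C E+\g^-_{\xi_*},\\
\g^+_{\xi'}&=\C E+\g^+_{\xi_*},&\quad \g^-_{\xi'}&=\C F+\g^-_{\xi_*}.
\end{aligned}
\end{equation}
For the alcove $\xi$ we have $k_\beta=1-n$ and $k_{-\beta}=n$. By
\eqref{Lxi}, the components of $\xi_*$-degree zero of $L_\xi(Y)$ at $z=0$
and at $z=\infty$ are, respectively,
\begin{equation}\label{deg0}
\theta_0-\ep vF=\Ad(e^{-cF})\,\theta_0,\qquad
\theta_\infty+\ep uE=\Ad(e^{-bE})\,\theta_\infty .
\end{equation}
The operator $\Ad_g$ preserves the $\xi_*$-degree. By \eqref{gauss}, it
maps the two elements \eqref{deg0} into $\theta_0+\C E$ and
$\theta_\infty+\C F$. Hence $\Ad_gL_\xi(Y)$ satisfies (ii) and (iii) for
the alcove $\xi'$, with the same $\theta_0,\theta_\infty$. It satisfies
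(i) for $g\cdot Y$, because $g$ is holomorphic for $z\in\C^*$. Proposition
\ref{char} now gives \eqref{laxstep}. Finally,
$\ep S_0=\theta_\infty-\theta_0$ is unchanged. \epf

\subsection{Crossing several walls}
A gallery is a sequence of alcoves, each adjacent to the next. Each of its
steps has a unique label $(\beta,n)$ as in Proposition \ref{step}. We
compose the corresponding maps, computing each factor $g_k$ at the point
produced by the preceding ones. The result is $Y\mapsto U\cdot Y$, with
$U=g_\ell\cdots g_1$.

\begin{prop}\label{gallery}
The composite map depends only on the first alcove $\xi$ and the last
alcove $\xi'$. Denoting it by $\Phi_{\xi',\xi}$, we have
$\Phi_{\xi'',\xi'}\Phi_{\xi',\xi}=\Phi_{\xi'',\xi}$ and
$\Phi_{\xi,\xi}=\id$.
\end{prop}

\pf It suffices to show that $U=1$ for a closed gallery. For $Y$ near $0$,
the elements $\theta_0,\theta_\infty$ are regular. So $\ad\theta_0$ is
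invertible on every line $\C e_\alpha z^k$, and the root components of
$L_\xi(Y)$ at $z=0$ can be removed one degree after another. The same
applies at $z=\infty$. This gives $W_\pm\in G^\pm_\xi$ with
$\Ad(W_\pm^{-1})L_\xi(Y)\in\h[[z^{\pm1}]]$.

Consider one step $\xi\to\xi'$. Suppose that $W\in e^xG_\xi^+$, with
$x\in\h$, and that $\Ad(W^{-1})L_\xi(Y)\in\h[[z]]$. By \eqref{split},
$W=e^{tF}e^x\rho$ with $t\in\C$ and $\rho\in G^+_{\xi_*}$. Comparing the
components of $\xi_*$-degree zero with \eqref{deg0}, we get $t=-c$. The
first formula in \eqref{gauss} then gives
\[
gW\in d^{(\kappa+1)H/2}e^x\,G^+_{\xi'} .
\]
By \eqref{laxstep}, $gW$ conjugates the new Lax matrix into $\h[[z]]$, so
the argument can be repeated at the next step. At $z=\infty$, the second
formula in \eqref{gauss} gives the same conclusion with the factor
$d^{(\kappa-1)H/2}$.

Put $\chi=\sum_k(\log d_k)\beta_k^\vee$, the sum being over the steps of
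the closed gallery. Applying the above to $W_+$ and $W_-$, we obtain
\[
U\in e^{(\kappa+1)\chi/2}G_\xi^+,\qquad
U\in e^{(\kappa-1)\chi/2}G_\xi^- .
\]
As an operator on $\g[z,z^{-1}]$, graded by $\xi$, the element $U$ is thus
both upper and lower triangular. It therefore equals its diagonal part:
$U=e^{(\kappa+1)\chi/2}=e^{(\kappa-1)\chi/2}$. Hence $e^\chi=1$. Since
$\chi$ is small for $Y$ near $0$, we get $\chi=0$ and $U=1$. \epf

\subsection{The integrable maps}
For an alcove $\xi$ and $\om\in\Lambda$, define
\begin{equation}\label{T}
T^\xi_\om=z^\om\circ\Phi_{\xi+\om,\xi}.
\end{equation}
We write $T_\om$ when $\xi$ is the base alcove. A generic segment from
$\xi$ to $\xi+\om$ gives a gallery with $\sum_{\beta>0}|\beta(\om)|$
steps, and this is the description used in the Introduction.

\begin{prop}\label{main}
The maps $T_\om$ are Poisson and satisfy $T_\om T_{\om'}=T_{\om+\om'}$ and
$T_0=\id$. They are birational in case {\rm(R)}, and real-analytic
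diffeomorphisms of $\CM^\fk_q$ in case {\rm(C)}. They have the Lax
representation
\begin{equation}\label{lax}
\widehat L(\la)=\Ad\big(z^\om g_\ell\cdots g_1\big)L(\la),
\end{equation}
where $L$ is given by \eqref{L} and $\widehat L$ is its value at $T_\om Y$.
They are completely integrable, with the coefficients of the
$P_j(\CL(\la))$ as integrals.
\end{prop}

\pf All the factors in \eqref{T} are Poisson. The operator $\Ad z^\om$
carries the grading defined by $\xi+\om$ to the grading defined by $\xi$.
By Proposition \ref{char},
\[
\Ad(z^\om)L_{\xi+\om}(Y)=L_\xi(z^\om\cdot Y).
\]
Together with \eqref{laxstep}, this proves \eqref{lax}.

The definitions give
$z^\om\circ\Phi_{\beta,n+\beta(\om)}=\Phi_{\beta,n}\circ z^\om$, and hence
\begin{equation}\label{shift}
z^\om\circ\Phi_{\xi'+\om,\xi+\om}=\Phi_{\xi',\xi}\circ z^\om .
\end{equation}
By \eqref{shift} and Proposition \ref{gallery},
\[
T_\om T_{\om'}=z^{\om+\om'}\circ\Phi_{\xi+\om+\om',\xi+\om'}
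\,\Phi_{\xi+\om',\xi}=T_{\om+\om'} .
\]
In particular, $T_{-\om}$ is the inverse of $T_\om$. Complete
integrability follows from \eqref{lax} and Propositions \ref{rmat} and
\ref{indep}. \epf

\subsection{The continuous limit}
In the next statement the estimates are uniform on bounded sets of the
phase space, and $\exp V$ is the time-one flow of $V$.

\begin{prop}\label{limit}
{\rm(a)} As $|\ep\om|\to0$, uniformly in $\om\in\Lambda\setminus\{0\}$,
\begin{equation}\label{first}
T_\om=\id+V_{\ep\om}+O(|\ep\om|^2).
\end{equation}
{\rm(b)} In case {\rm(C)}, let $\xi$ be the base alcove, and let $\Psi$ be
the map $\Phi_{-\xi,\xi}$ with $\ep/2$ in place of $\ep$. Then, for fixed
$\om$,
\[
\Psi\,T_\om\Psi^{-1}=\exp V_{\ep\om}+O(\ep^3).
\]
\end{prop}

\pf (a) First fix $\om$. We have $z^\om=\exp(\ep\la\om+O(\ep^2))$ and
\[
g_{\beta,n}=\exp\Big(\frac{\ep}{\beta(p)}
\big(S^\beta e_\beta+S^{-\beta}e_{-\beta}\big)+O(\ep^2)\Big).
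\]
Along the segment from $\xi$ to $\xi+\om$, each root with $\beta(\om)>0$
occurs exactly $\beta(\om)$ times, and no other root occurs. The
first-order terms therefore add up to $\ep(\la\om+D_\om S)$. This gives
$T_\om=\id+\ep V_\om+O(\ep^2)$.

Now let $\om$ vary, and let $\om_1,\dots,\om_r$ be a basis of $\Lambda$.
By Proposition \ref{main}, $T_\om$ is a product of $m=O(|\om|)$ maps
$T_{\pm\om_a}$. Each of them moves the point by $O(\ep)$. Evaluating all
the vector fields $V_{\pm\om_a}$ at the initial point thus causes a total
error $O(m^2\ep^2)$. Since $V_h$ is linear in $h$, we get \eqref{first}.

(b) For $\kappa=0$, changing the sign of $\ep$ replaces $z$ by $1/z$ and
exchanges $\theta_0$ and $\theta_\infty$. The label $(-\beta,n)$ with
parameter $-\ep$ therefore has the triple $(F,-H,E)$, and $(c,b)$ in place
of $(b,c)$. By \eqref{gauss}, $g_{-\beta,n}(-\ep)=g_{\beta,n}(\ep)$. If
$(\beta,n)$ labels a step $\eta\to\eta'$, then $(-\beta,n)$ labels the
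step $-\eta\to-\eta'$. It follows that
$T_\om^\xi(-\ep)=T^{-\xi}_{-\om}(\ep)$. By \eqref{shift} and Proposition
\ref{gallery},
\begin{equation}\label{adj}
T_\om(-\ep)^{-1}=T^{-\xi}_\om(\ep)=\Phi\,T_\om(\ep)\,\Phi^{-1},
\qquad\Phi=\Phi_{-\xi,\xi}(\ep).
\end{equation}
Write $T_\om(\ep)=\exp(\ep V_\om+\ep^2V')+O(\ep^3)$ and
$\Phi=\id+\ep Z+O(\ep^2)$. The left-hand side of \eqref{adj} is
$\exp(\ep V_\om-\ep^2V')+O(\ep^3)$. So conjugation by $\Phi$ adds $-2V'$
to $V'$. The added term is linear in $Z$, and
$\Psi=\id+\frac\ep2Z+O(\ep^2)$. Hence conjugation by $\Psi$ adds $-V'$.
\epf

Let us spell out which flows are covered. If $h$ is proportional to a
coweight $\om$, choose $\ep$ so that $\ep\om=\tau h$. Then $T_\om$
discretizes $V_h$ with step $\tau$, by a fixed number of factors. In
particular, for every regular $p$, the $r$ maps $T_{\om_a}$ discretize a
basis of the flows \eqref{flow}.

For an arbitrary nonzero $h\in\h_\R$ in case (R), take $\ep=\tau^2$. For
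an arbitrary nonzero $h\in\ri\h_\R$ in case (C), take $\ep=\ri\tau^2$. Let
$\om$ be a lattice point nearest to $\tau h/\ep$. Then
\begin{equation}\label{approx}
\ep\om=\tau h+O(\tau^2),\qquad T_\om=\id+\tau V_h+O(\tau^2).
\end{equation}
This is again an integrable Poisson discretization of $V_h$, now with
$O(1/\tau)$ factors.

\section{Multi-Hamiltonian structure of the discrete-time models}
\label{s5}

We use the coefficients of $\CL=qL$ as affine coordinates on the phase
space. In case (R), let $\mathcal Q$ be the space of all polynomials $f$
of degree at most $N$; it has dimension $N+1$. In case (C), let
$\mathcal Q$ consist of the real polynomials of degree at most $N$ with
$(f/q)(\la_+)=(f/q)(\la_-)$. This is one real condition, so the dimension
is $N$. In both cases $q\in\mathcal Q$.

By a \emph{torus rotation} we mean a map
$Y\mapsto e^{\nabla\phi(S_0)}\cdot Y$, where $\phi$ is a possibly
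multi-valued function on $\h$. It is the time-one flow of $\phi(S_0)$, and
it conjugates $L$ by an element independent of $\la$. It commutes with
every $T_\om$, since $T_\om$ preserves $S_0$ and commutes with $\exp\h$.

\begin{prop}\label{multi}
For $f\in\mathcal Q$, the formula
\begin{multline}\label{fbr}
\{\langle x,\CL(\mu)\rangle,\langle x',\CL(\la)\rangle\}_f\\
=f(\mu)\langle\CL(\la),[x',\CR^*(\mu,\la)x]\rangle
-f(\la)\langle\CL(\mu),[x,\CR^*(\la,\mu)x']\rangle
\end{multline}
defines a Poisson bracket. It depends linearly and injectively on $f$, and
for $f=q$ it is \eqref{LP}. All the maps $T_\om$ and all torus rotations
are Poisson for each of these brackets. The coefficients of the
$P_j(\CL(\la))$ are in involution for each of them.
\end{prop}

\pf Suppose first that $\deg f=N$ and $f(\la_\pm)\neq0$. Such $f$ are
dense in $\mathcal Q$. Put $\gamma_\pm=(q/f)(\la_\pm)$. For any alcove
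$\xi$, the function $(q/f)L_\xi(Y)$ satisfies (ii) with $\gamma_-\theta_0$
and $\gamma_+\theta_\infty$. It satisfies (iii) with $\gamma_-p$ in place
of $p$: in case (R) the condition involves only $\theta_0$, and in case
(C) the numbers $\gamma_\pm$ are equal and real. So it is the Lax matrix
of a point of $\CM_f$ in the field $\gamma_-p$. For the base alcove we
obtain an affine isomorphism $\iota:\CM_q\to\CM_f$, which respects the
real forms in case (C). By \eqref{rm}, the pull-back under $\iota$ of the
Lie--Poisson bracket of $\CM_f$ is \eqref{fbr}.

Multiplication by $q/f$ multiplies the two elements \eqref{deg0} by
$\gamma_-$ and $\gamma_+$. It therefore leaves $b$ and $c$ unchanged. By
\eqref{laxstep} and induction along a gallery, the two models use the same
factors $g_k$. Thus $\iota$ intertwines their maps $T_\om$. By Proposition
\ref{main} for $\CM_f$, the map $T_\om$ preserves \eqref{fbr}.

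The vector $S_0$ of $\iota(Y)$ equals $\gamma_+S_0$ plus a constant. So
$\iota$ carries torus rotations to torus rotations, and these preserve
\eqref{fbr} as well.

The right-hand side of \eqref{fbr} is linear in $f$. Hence it defines a
bivector for every $f\in\mathcal Q$, and the Jacobi identity and the
invariance extend to all $f$ by continuity.

Finally, by \eqref{fbr} the Hamiltonian flow of $P_j(\CL(\mu))$ is
\begin{equation}\label{lenard}
\dot\CL(\la)=f(\mu)\,\big[\CR^*(\mu,\la)\nabla P_j(\CL(\mu)),\,
\CL(\la)\big].
\end{equation}
This proves the involutivity. The commutator in \eqref{lenard} does not
depend on $f$. For the quadratic invariant it is not identically zero,
because the linear part $2\langle p,L(\mu)-p\rangle$ of
$\langle L(\mu),L(\mu)\rangle$ is not a Casimir function of \eqref{LP}.
Hence the bracket vanishes only for $f=0$. \epf

At $\ep=0$, the right-hand side of \eqref{fbr} becomes
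\[
\frac{\langle f(\mu)\CL(\la)-f(\la)\CL(\mu),[x,x']\rangle}{\la-\mu}.
\]
This is the family of compatible brackets of the continuous model
\cite{RSTS,FM}. In case (R) the whole family survives the discretization.

\section{The $\su$ model, its contractions and related systems}\label{s6}

\subsection{The map of Petrera and Suris}
Let $\fk=\su$ with $\langle x,x'\rangle=-2\,{\rm tr}(xx')$. Let $\tau$ be
real and nonzero, let $q$ have real zeros, and let $p\ne0$. After a
rotation we may assume that $p$ is diagonal.

\begin{prop}\label{su2}
Put $U(\la)=(1+\tau\la p)(1+\tau S)$. The map $Y\mapsto U\cdot Y$, which
for simple poles is \eqref{PS}, satisfies $\widehat LU=UL$ with
\begin{equation}\label{Lsu2}
L(\la)=p+\Big(1+\frac{\tau^2\la^2}4\langle p,p\rangle\Big)Y(\la)
-\frac{\tau^2\la}4\langle p,p\rangle\,S+\frac\tau2\,[p,S].
\end{equation}
This matrix obeys the $r$-matrix relation \eqref{rm}, with $\kappa=0$ and
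$\ep^2=-\tau^2\langle p,p\rangle$. The map preserves the $N$-dimensional
space of compatible brackets \eqref{fbr}.
\end{prop}

\pf Let $\alpha$ be the positive root, $\om=\frac12\diag(1,-1)$ and
$\ep=\tau\alpha(p)$. Then $\ep\om=\tau p$ and
$\ep^2=-\tau^2\langle p,p\rangle$, and \eqref{L} becomes \eqref{Lsu2}. The
gallery from $\xi$ to $\xi+\om$ has the single step $(\alpha,0)$. The
matrix $1+\tau\la p$ is proportional to $z^\om$, and
\[
\alpha(p)(1+\tau S)=\begin{pmatrix}B&0\\0&A\end{pmatrix}
\begin{pmatrix}1&b\\c&1\end{pmatrix}.
\]
So the map is $T_\om$ followed by the torus rotation $(B/A)^\om$.
Propositions \ref{rmat}, \ref{main} and \ref{multi} apply. \epf

For simple poles, the residue of
$\frac12\langle L,L\rangle\,d\la/(1-\ep^2\la^2/4)$ at $\la_k$ is
\[
\langle p,y_k\rangle+\sum_{j\ne k}
\frac{1+\tau^2\la_k\la_j\langle p,p\rangle/4}{\la_k-\la_j}
\langle y_k,y_j\rangle-\frac\tau2\langle p,[y_k,S]\rangle .
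\]
These are the integrals found in \cite{PS}.

In the coordinates $X=qY$, the map $Y\mapsto U\cdot Y$ depends
continuously on $q$. For $q=\la^N$ and $q=\prod_k(\la-\mu_k)^2$ it is
therefore the contraction limit of \eqref{PS}. So Proposition \ref{su2}
also covers the discrete one-body tower and the discrete Lagrange chain.
(For the chain, the limit contains the term
$\tau[p,\widehat a_k]/(1+\tau^2\mu_k^2\langle p,p\rangle/4)$. The
denominator is absent from the formula in the arXiv version of
\cite{PS}.)

\subsection{The same flow for an arbitrary simple Lie algebra}
The flow $\dot Y=[\la p+S,Y]_{\rm pp}$ has the Hamiltonian
$\CH_p+\frac12\langle S_0,S_0\rangle$. Let $\nu=|\Delta|/r$ be the Coxeter
number, and let $R_\tau$ be the torus rotation by
\[
\prod_{\beta>0}\Big(\frac{2\nu+\tau\beta(S_0)}
{2\nu-\tau\beta(S_0)}\Big)^{\beta^\vee}.
\]
It is birational, and for real $\tau$ it is defined on all of
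$\CM_q^\fk$. The operator $x\mapsto\sum_{\beta>0}\beta(x)\beta^\vee$ on
$\h$ commutes with the Weyl group and has trace $|\Delta|$, so it equals
$\nu\cdot\id$. The product above is therefore
$\exp(\tau S_0+O(\tau^3))$.

Choose $\ep$ and $\om$ as in \eqref{approx} with $h=p$, or with
$\ep\om=\tau p$ if $p$ is proportional to a coweight. Then $R_\tau T_\om$
is an explicit, completely integrable and multi-Hamiltonian discretization
of this flow. This works for every regular $p\in\h_\R$ in case (R), and
for every regular $p\in\ri\h_\R$ in case (C). With $q=\la^N$ and
$q=\prod_k(\la-\mu_k)^2$ it gives the discrete tower and the discrete
Lagrange chain for any $\g$.

\subsection{One spin}
For $N=1$ and $q=\la$, the flows \eqref{flow} are the Euler equations
$\dot y=[D_hy,y]$ of Mishchenko and Fomenko \cite{MF}, which include the
three-wave system for $\g=\mathfrak{sl}(3)$. The maps $T_\om$ discretize
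them on every adjoint orbit in case (C), and birationally on $\g$ in case
(R). For $\mathfrak{sl}(3)$ with simple roots $\alpha_1,\alpha_2$, for
example,
$T_{\om_1}=\Phi_{\alpha_1+\alpha_2,0}\circ\Phi_{\alpha_1,0}$, where
$\om_1$ is the first fundamental coweight.

\section{Concluding remarks}\label{s7}

The map \eqref{PS} is the rank-one member of a family that exists for all
simple Lie algebras. In this family a time step is a lattice translation
of an alcove, and the Lax pair, the commutativity and the invariant
brackets all follow from the behaviour of the Lax matrix at the two points
$\la_\pm$.

Three limitations remain. First, if $h$ is not proportional to a coweight,
the number of factors in \eqref{approx} grows as $\tau\to0$, and a complex
$h$ that is not proportional to a real one is not reached by a single map.
We do not know whether, for general $\g$, such flows have birational
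Lie--Poisson discretizations of bounded degree. Second, the compact
variant uses one real square root in each factor. It cancels for $\su$,
but we do not claim that the compact maps are rational in higher rank.
Third, we have assumed throughout that the field $p$ is regular.

\section*{Appendix: Proof of the independence of the integrals}

We prove Proposition \ref{indep} on the complex space $\CM_q$; the
statement on the real form follows. Note that
$N(\dim\g+r)/2=N\dim\fb_+$. The coefficients of $P_j(\CL)$ are polynomials
in $Y$ of degree at most $m_j$. Their components of degree $m_j$ are
obtained by setting $p=0$ in \eqref{L}. If a Jacobian minor of these top
components is nonzero, so is the same minor of the full polynomials. We
may therefore put $p=0$.

Let $K(z)=(1+z)^N\CL(\la(z))=\sum_{k=0}^NK_kz^k$, so that
$K_0=\CL(\la_-)$ and $K_N=\CL(\la_+)$. The coefficients of $P_j(K(z))$ are
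linear combinations of those of $P_j(\CL(\la))$. By Proposition
\ref{char} and its converse, $K$ ranges over the linear space given by
\[
K_0\in\fb_-,\quad K_N\in\fb_+,\quad \pi_0K_0=-\delta\,\pi_0K_N,\qquad
\delta=\frac{(1-\kappa)\,q(\la_-)}{(1+\kappa)\,q(\la_+)} .
\]

We use a principal $\mathfrak{sl}(2)$, as in the argument shift method
\cite{MF}. Let $e=\sum_ae_{-\alpha_a}$, the sum being over the simple
roots, and let $\rho^\vee\in\h$ be given by $\alpha_a(\rho^\vee)=1$ for
all $a$. Two standard facts are needed \cite{Ko}. The vectors
$x_j=\nabla P_j(\rho^\vee)$ form a basis of $\h$, because $\rho^\vee$ is
regular. Also $\sum_{m\geq0}(\ad e)^m\h=\fb_-$, by the representation
theory of the principal $\mathfrak{sl}(2)$.

Since $e+w\rho^\vee=\Ad(\exp(e/w))(w\rho^\vee)$, we have
\[
\Gamma_j(w):=\nabla P_j(e+w\rho^\vee)
=\sum_{m\ge0}\frac{w^{m_j-1-m}}{m!}\,(\ad e)^mx_j .
\]
The left-hand side is a polynomial in $w$, so the terms with $m\geq m_j$
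vanish. By the two facts above, the coefficients of
$\Gamma_1,\dots,\Gamma_r$ span $\fb_-$.

Put $w=z^N-\delta$. Consider the point $K=e+w\rho^\vee$ and the tangent
vectors
\[
K'=\sum_{k=1}^{N-1}z^k\eta_k+z^N\eta_++w\,\eta_0,\qquad
\eta_k\in\fb_+,\quad\eta_+\in\fn_+,\quad\eta_0\in\h .
\]
They form a space of dimension $N\dim\fb_+$. Suppose that all the
$P_j(K(z))$ have zero derivative along $K'$, that is,
$\langle\Gamma_j(w),K'\rangle\equiv0$. Each $\Gamma_j$ is a polynomial in
$z^N$. Separating the powers of $z$ modulo $N$, we obtain
\begin{gather*}
\langle\Gamma_j(w),\eta_k\rangle=0,\qquad 1\le k\le N-1,\\
(w+\delta)\langle\Gamma_j(w),\eta_+\rangle
+w^{m_j}\langle x_j,\eta_0\rangle=0 .
\end{gather*}
The pairing of $\fb_-$ with $\fb_+$ is nondegenerate, so the first
equations give $\eta_k=0$. In the second,
$\langle\Gamma_j(w),\eta_+\rangle$ has degree at most $m_j-2$. Hence
$\langle x_j,\eta_0\rangle=0$ for all $j$, so $\eta_0=0$, and then
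$\eta_+=0$. The differentials of the integrals thus have rank at least
$N\dim\fb_+$ at $K$. \epf

\end{document}
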